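\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notations}[thm]{Notations}
\newtheorem{remark}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{thm}
\newcommand{\red}{{\rm red}}
\newcommand{\rank}{{\rm rank}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\begin{document}
\title[Isotriviality of smooth families of surfaces]{A short proof of the
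isotriviality of smooth families of surfaces over elliptic curves and
over $\C^*$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Consider a smooth projective morphism $f_0:X_0\to B_0$ with connected
fibres onto a non-singular complex curve. It is \emph{isotrivial} if its
pullback to some finite cover $B'$ of $B_0$ is isomorphic over $B'$ to a
product $F\times B'$. It is \emph{birationally isotrivial} if such a
pullback is birational over $B'$ to a product.

The following theorem is due to Oguiso and Viehweg \cite{OV}. For fibres
of general type it had been obtained by Migliorini \cite{Mig} and
Kov\'acs \cite{Kov}.

\begin{thm}\label{main}
Let $B_0$ be a complex elliptic curve or $\C^*$, and let $f_0:X_0\to B_0$
be a smooth projective family whose fibres are minimal surfaces of
non-negative Kodaira dimension. Then $f_0$ is isotrivial.
\end{thm}

This note gives a proof which treats both base curves and all three
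Kodaira dimensions together. Like the earlier proofs, it starts from the
positivity of direct images of pluricanonical sheaves. We quote this in a
weak form from Kawamata \cite{Kaw} (see \ref{kawamata}); it holds over
every curve and with arbitrary singular fibres. For a non-isotrivial
family it yields a logarithmic pluricanonical form vanishing on a fibre.
The problem is to show that smoothness over $B_0$ forbids such a form.

\begin{thm}\label{van}
Let $B$ be an elliptic curve and $S=\emptyset$, or let $B=\PP^1$ and
$S=\{0,\infty\}$. Let $X$ be a projective manifold and $f:X\to B$ a
surjective morphism, smooth over $B-S$, for which
$\Delta=f^{-1}(S)_{\red}$ is a normal crossing divisor. Then
$$
H^0\bigl(X,\omega_X(\Delta)^{\nu}\otimes f^*\sO_B(-b)\bigr)=0
\quad\mbox{for all }\nu>0\mbox{ and }b\in B.
$$
\end{thm}

This statement is known, and what is new here is its proof. In \cite{OV}
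the contradiction is reached through a detailed study of elliptic
threefolds, of their discriminants, multiple fibres and Jacobian
fibrations. Viehweg and Zuo \cite{VZ} found an argument valid in all
dimensions. It uses semistable reduction for a cyclic cover, the
curvature of the resulting Hodge bundles, and the asymptotics of the
Hodge metric at the singular fibres. Popa and Schnell \cite{PS}, and Wei
\cite{Wei} in the logarithmic case, proved more general theorems on zeros
of one-forms by means of Hodge modules. For a compact base, Villadsen
\cite{Vil} replaced those by Simpson's correspondence and the structure
theorem for cohomology jump loci.

Our proof of \ref{van} uses none of these tools. From Hodge theory it
takes only the $E_1$-degeneration which underlies the Kodaira vanishing
theorem in \cite{EV}. A section as in \ref{van} defines a logarithmic
connection $\nabla$ of rank one with non-trivial monodromy around a
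general fibre. Let $\theta$ be the pullback of an invariant one-form on
$B-S$. Because of this monodromy, the Betti numbers of
$\nabla+\lambda\theta$ are given by Euler characteristics on a punctured
curve, and they do not depend on $\lambda$. Letting $\lambda$ tend to
infinity, one finds that the spectral sequence of the Koszul complex of
$\theta$ degenerates. This is impossible, since $\theta$ has no zeros on
$X$.

Several ideas are borrowed. The comparison of two Koszul complexes in
section~3 is the one of \cite{PS}, which goes back to \cite{VZ}. The plan
of controlling the dimension of Koszul cohomology by local systems of
rank one is that of \cite{Vil}, the closest earlier work. Regarding
$\theta$ as a limit of the differentials $d+\lambda\theta$ is familiar
from \cite{Wit}; see \cite{Ara} and \cite{Dim} for related comparisons
for logarithmic forms. Our contribution is the observation that over a
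curve the elementary count in \ref{betti}, together with semicontinuity,
is all one needs.

\begin{notations}\label{notations}
Varieties are defined over $\C$, and the components of a normal crossing
divisor are non-singular. We write $X_b$ for the fibre of $X\to B$ over
$b$, $[D]$ for the integral part of a rational divisor $D$, and $\sim$
for linear equivalence.

The pair $(B,S)$ is always one of the two in \ref{van}, and $B_0=B-S$.
Thus $\omega_B(S)\cong\sO_B$. By resolution of singularities, each smooth
projective family $f_0:X_0\to B_0$ extends to a morphism $f:X\to B$ as in
\ref{van}. We call $f$ a compactification of $f_0$.
\end{notations}

\section{Isotriviality and pluricanonical forms}

In this section we reduce \ref{main} to \ref{van} by standard arguments.
The positivity theorem we need is \cite{Kaw}, Theorem 1.1 (i), for a
one-dimensional base.

\begin{thm}[Kawamata]\label{kawamata}
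Let $\psi:Z\to W$ be a surjective morphism with connected fibres from a
projective manifold to a non-singular curve. Assume that the geometric
generic fibre has a minimal model with semi-ample canonical divisor, and
that $\psi$ is not birationally isotrivial. Then
$\deg(\psi_*\omega_{Z/W}^{\nu})>0$ for some $\nu>0$.
\end{thm}

The assumption on the fibre holds for all surfaces of non-negative
Kodaira dimension, by the classical theory of surfaces.

\begin{corollary}\label{section}
Let $f:X\to B$ be a compactification of a family $f_0$ as in \ref{main}.
If $f_0$ is not birationally isotrivial, then $m(K_X+\Delta)-X_b$ is
linearly equivalent to an effective divisor, for some $m>0$ and
$b\in B_0$.
\end{corollary}

\begin{proof}
We will choose a finite morphism $\mu:B\to B$ of degree $k$, \'etale over
$B_0$ and with $\mu^{-1}(S)=S$. Let $\bar f:\bar X\to B$ be the
normalization of the pullback of $f$ under $\mu$, and let
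$\pi:\bar X\to X$ be the projection. Let $\rho:X'\to\bar X$ be a
projective desingularization which is an isomorphism over $B_0$, and put
$f'=\bar f\circ\rho$ and $\sE=f'_*\omega_{X'/B}^{\nu}$.

If $B=\PP^1$, take $\mu(u)=u^k$, with $k$ divisible by the multiplicities
of all components of $f^*S$. By \ref{kawamata}, applied to $f'$, we can
choose $\nu$ with $\deg(\sE)>0$. If $B$ is elliptic, first choose $\nu$
by applying \ref{kawamata} to $f$, and then take an isogeny $\mu$ of
degree larger than the rank of $f_*\omega_{X/B}^\nu$. In this case
$\sE=\mu^*f_*\omega_{X/B}^\nu$, so $\deg(\sE)>\rank(\sE)$. In both cases,
for $c\in B_0$, the Riemann--Roch formula gives
$$
\chi(\sE(-c))=\deg(\sE)-g(B)\cdot\rank(\sE)>0.
$$
Since $K_B\sim -S$, there is an effective divisor
$$
G'\sim\nu(K_{X'}+{f'}^*S)-X'_c.
$$

The divisor $\bar f^*S$ is reduced. Indeed, near a general point of a
component of $f^*S$ of multiplicity $a$, the pullback of $X$ is given in
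suitable analytic coordinates by $u^k=x^a$. Its normalization consists of
the branches $x=\epsilon u^{k/a}$ with $\epsilon^a=1$, and $u$ is a
coordinate on each of them. As $\pi$ is \'etale over $X-\Delta$, the
Hurwitz formula reads
$$
K_{\bar X}+\bar f^*S\sim\pi^*(K_X+\Delta).
$$
Therefore $\pi_*\rho_*G'\sim\nu k(K_X+\Delta)-X_{\mu(c)}$.
\end{proof}

The passage from birational to biregular trivializations is a variant of
an argument of Matsusaka and Mumford \cite{MM}.

\begin{lemma}\label{biregular}
If a family $f_0$ as in \ref{main} is birationally isotrivial, then it is
isotrivial.
\end{lemma}

\begin{proof}
Choose a non-singular finite cover $B'$ of $B_0$ and a birational map
$$
\varphi:Z_1=X_0\times_{B_0}B'\dashrightarrow Z_2=F\times B'
$$
over $B'$. Since $\kappa(F)\geq0$, we may replace $F$ by its minimal
model. Then both $Z_i$ are non-singular, and both $K_{Z_i}$ are nef over
$B'$.

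On a common resolution $p_i:Z\to Z_i$ write $K_Z=p_i^*K_{Z_i}+R_i$. The
divisor $R_i$ is effective, and its components are exactly the
$p_i$-exceptional prime divisors. Now $R_1-R_2$ is $p_1$-nef and
$p_{1*}(R_2-R_1)\geq0$. By the negativity lemma (\cite{KM}, 3.39), these
two conditions imply $R_2-R_1\geq 0$. By symmetry $R_1=R_2$. Hence
$\varphi$ is an isomorphism outside of closed subsets of codimension at
least two in $Z_1$ and $Z_2$.

Let $\sA_1$ be an invertible sheaf on $Z_1$, ample over $B'$, and let
$\sA_2$ be the corresponding invertible sheaf on $Z_2$. For general
$c\in B'$ the two closed subsets meet the fibres over $c$ in finite sets.
Moreover $\varphi$ induces an isomorphism of these fibres, by the
uniqueness of minimal models of surfaces. So $\sA_2|_{F\times\{c\}}$ is
ample. Its numerical class does not depend on $c$, hence it is ample for
all $c$, and $\sA_2$ is ample over $B'$. Finally, $\varphi$ identifies
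the direct images on $B'$ of the graded algebras
$\bigoplus_{m\geq0}\sA_1^m$ and $\bigoplus_{m\geq0}\sA_2^m$. Taking
${\rm Proj}$ gives $Z_1\cong Z_2$ over $B'$.
\end{proof}

\section{An injectivity theorem}

In this section the morphism to $B$ may have any number of singular
fibres. All of them will be put into the boundary divisor.

\begin{assumption}\label{ass}
Let $Y$ be a projective manifold of dimension $n$ and $h:Y\to B$ a
surjective morphism. Let $T\subset B$ be a finite set, $p\in T$ and
$C=B-T$. Let $\Gamma$ be a reduced normal crossing divisor containing
$h^{-1}(T)$. Assume:
\begin{enumerate}
\item[i)] The manifold $Y$, the components of $\Gamma-Y_p$ and all their
intersections are smooth over $C\cup\{p\}$.
\item[ii)] $\sN$ is an invertible sheaf with $\sN^N\cong\sO_Y(D)$, where
$N\geq2$ and where $D$ is effective and supported in $\Gamma$. Each
component of $Y_p$ has multiplicity one in $D$.
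\item[iii)] $\theta\in H^0(Y,\Omega^1_Y(\log\Gamma))$ is the pullback of
a section of $\omega_B(T-p)$.
\end{enumerate}
\end{assumption}

We put
$$
\sM=\sN^{-1}\otimes\sO_Y\Bigl(\Bigl[\frac DN\Bigr]\Bigr)
\quad\mbox{and}\quad
\sK^i=\Omega^i_Y(\log\Gamma)\otimes\sM.
$$
If $\delta$ is a differential on $\sK^\bullet$, then $\HH^n(\delta)$
denotes the $n$-th hypercohomology group of $(\sK^\bullet,\delta)$. The
wedge product with $\theta$ is such a differential, again written
$\theta$.

\begin{proposition}\label{inj}
Under the assumptions in \ref{ass}, the natural map
$$
H^0(Y,\sK^n)\longrightarrow\HH^n(\theta)
$$
is injective.
\end{proposition}

We will use two classical facts on logarithmic de Rham complexes.
\begin{enumerate}
\item[(A)] (\cite{EV}, Theorem 3.2.) The sheaf $\sM$ carries an
integrable connection $\nabla$ with logarithmic poles along $\Gamma$.
Along a component of $\Gamma$ of multiplicity $a\geq 0$ in $D$, its
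residue is $\frac aN-[\frac aN]$. The Hodge to de Rham spectral sequence
of $(\sK^\bullet,\nabla)$ degenerates in $E_1$, so
$$
\dim\HH^n(\nabla)=\sum_{i+j=n}\dim H^j(Y,\sK^i).
$$
\item[(B)] (\cite{Del}, II, 3.13 and 6.10.) Let $\nabla'$ be an
integrable connection on $\sM$ with logarithmic poles along $\Gamma$,
none of whose residues is a strictly positive integer. Then
$\HH^n(\nabla')\cong H^n(Y-\Gamma,V)$, where $V$ is the local system of
flat analytic sections of $\nabla'$.
\end{enumerate}

The form $\theta$ comes from a curve, so it is closed. Hence
$\nabla\circ\theta+\theta\circ\nabla=0$ on $\sK^\bullet$, and
$\nabla+\lambda\theta$ is an integrable logarithmic connection for all
$\lambda\in\C$.

\begin{claim}\label{betti}
If $|\lambda|$ is sufficiently small, then
$\dim\HH^n(\nabla+\lambda\theta)=\dim\HH^n(\nabla)$.
\end{claim}

\begin{claim}\label{limit}
For all but finitely many $\lambda$ one has
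$\dim\HH^n(\theta)\geq\dim\HH^n(\nabla+\lambda\theta)$.
\end{claim}

We first explain why these two statements suffice.

\begin{proof}[Proof of \ref{inj}]
Choose $\lambda$ for which both claims hold. Together with (A) they give
$$
\dim\HH^n(\theta)\geq\sum_{i+j=n}\dim H^j(Y,\sK^i).
$$
Consider the spectral sequence of $(\sK^\bullet,\theta)$ with
$E_1^{i,j}=H^j(Y,\sK^i)$. The left hand side of the inequality is
$\sum_{i+j=n}\dim E_\infty^{i,j}$, and $E_\infty^{i,j}$ is a subquotient
of $E_1^{i,j}$. So the two have the same dimension whenever $i+j=n$. This
proves \ref{inj}, since $E_\infty^{n,0}$ is the image of
$E_1^{n,0}=H^0(Y,\sK^n)$ in $\HH^n(\theta)$.
\end{proof}

\begin{proof}[Proof of \ref{betti}]
Let $U=Y-\Gamma$, and let $V_\lambda$ be the local system on $U$ defined
by $\nabla+\lambda\theta$. The residues of $\nabla$ lie in $[0,1)$. So
for small $|\lambda|$ no residue of $\nabla+\lambda\theta$ is a strictly
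positive integer, and (B) gives
$$
\HH^n(\nabla+\lambda\theta)\cong H^n(U,V_\lambda).
$$
By i) and by Ehresmann's theorem for relative normal crossing divisors,
$Y-(\Gamma-Y_p)$ is a topological fibre bundle over $C\cup\{p\}$. Its
restriction to $C$ is $h|_U:U\to C$. Hence
$\sR^j=R^j(h|_U)_*V_\lambda$ is a local system on $C$, with stalk
$H^j(U_c,V_\lambda|_{U_c})$ at $c\in C$.

Trivialize the bundle over a small disk $\D$ with centre $p$. The part of
$U$ over $\D-\{p\}$ becomes $U_c\times(\D-\{p\})$, and each circle
$\{y\}\times S^1$ is a small loop around $Y_p$. By ii) and iii), the
residue of $\nabla+\lambda\theta$ along every component of $Y_p$ is
$1/N$. So $V_\lambda$ has monodromy
$$
\zeta=\exp(-2\pi\sqrt{-1}/N)\neq1
$$
on all of these circles. Being of rank one, $V_\lambda$ is on this
product the exterior tensor product of $V_\lambda|_{U_c}$ and of the
local system with monodromy $\zeta$ on $\D-\{p\}$. Thus the monodromy of
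$\sR^j$ around $p$ is multiplication by $\zeta$, and $H^0(C,\sR^j)=0$.

The punctured curve $C$ is homotopy equivalent to a finite graph. So
$H^i(C,\sR^j)=0$ for $i\geq2$, and
$\chi(C,\sR^j)=e(C)\cdot\rank(\sR^j)$, where $e(C)$ is the Euler number.
Only the groups $H^1(C,\sR^j)$ remain in the Leray spectral sequence, and
we obtain
\begin{align*}
\dim H^n(U,V_\lambda)&=\dim H^1(C,\sR^{n-1})\\
&=-e(C)\cdot\dim H^{n-1}(U_c,V_\lambda|_{U_c}).
\end{align*}
The restriction of $\theta$ to the fibre $U_c$ is zero. Hence
$V_\lambda|_{U_c}=V_0|_{U_c}$, and the last expression is independent of
$\lambda$.
\end{proof}

\begin{proof}[Proof of \ref{limit}]
For $a\neq0$, multiplication by $a^{-i}$ on $\sK^i$ is an isomorphism
from $(\sK^\bullet,a\nabla+\theta)$ to
$(\sK^\bullet,\nabla+a^{-1}\theta)$. So the claim amounts to the
semicontinuity of $\dim\HH^n(a\nabla+\theta)$ at $a=0$. As $\nabla$ is
not $\sO_Y$-linear, we include the usual argument.

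Let $z$ be a variable, and let $P^\bullet$ be the total \v Cech complex
of $(\sK^\bullet\otimes_\C\C[z],z\nabla+\theta)$ for a finite affine
cover of $Y$. It is a complex of free $\C[z]$-modules, and
$P^\bullet/(z-a)P^\bullet$ computes the hypercohomology of
$(\sK^\bullet,a\nabla+\theta)$. The modules $M^l=H^l(P^\bullet)$ are
finitely generated, being the limit of a spectral sequence with
$E_1^{i,j}=H^j(Y,\sK^i)\otimes_\C\C[z]$. For each $a\in\C$ one has an
exact sequence
$$
0\to M^n/(z-a)M^n\to\HH^n(a\nabla+\theta)\to
\ker\bigl(z-a:M^{n+1}\to M^{n+1}\bigr)\to0.
$$
Thus $\dim\HH^n(a\nabla+\theta)\geq\rank(M^n)$ for all $a$, with equality
for all but finitely many $a$.
\end{proof}

\section{The proof of \ref{van} and of \ref{main}}

\begin{proof}[Proof of \ref{van}]
Write $n=\dim X$ and $\sL=\omega_X(\Delta)=\Omega^n_X(\log\Delta)$. Let
$\theta_X$ be the pullback to $X$ of a generator of
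$\omega_B(S)\cong\sO_B$.

As a section of the vector bundle $\Omega^1_X(\log\Delta)$, the form
$\theta_X$ has no zeros. Over $B_0$ this is the smoothness of $f$. Along
a component of $f^*S$ of multiplicity $a$, the residue of $\theta_X$ is
the constant $\pm a\neq0$, if we take $dt/t$ as the generator. So the
Koszul complex $(\Omega_X^\bullet(\log\Delta),\theta_X)$ is exact. Being
a bounded exact complex of locally free sheaves, it is locally split, and
it stays exact under any pullback.

Suppose that \ref{van} fails. Then $\sL^\nu\cong\sO_X(G+f^*b)$ for some
$\nu>0$, some $b\in B$ and an effective divisor $G$. Choose a birational
morphism $\tau:Y\to X$ from a projective manifold such that
$\tau^{-1}(G)$ is a normal crossing divisor, and put $h=f\circ\tau$. By
generic smoothness there is a finite set $T'\supset S$ such that $Y$, the
components of $\tau^{-1}(G)$ and all their intersections are smooth over
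$B-T'$. After further blowing up in the fibres over $T'$, the reduced
divisor $\Gamma'=\tau^{-1}(G)\cup h^{-1}(T')$ has normal crossings.

Since $g(B)\leq1$, the linear system $|2b|$ has no base points. Hence it
contains a divisor $p+q$ with $p\neq q$ and $p,q\notin T'$. The
assumptions in \ref{ass} hold for
\begin{gather*}
T=T'\cup\{p,q\},\qquad \Gamma=\Gamma'+Y_p+Y_q,\qquad
\theta=\tau^*\theta_X,\\
\sN=\tau^*\sL,\qquad N=2\nu,\qquad D=2\tau^*G+Y_p+Y_q.
\end{gather*}
As $\tau^{-1}(\Delta)\subset\Gamma$, the pullback of logarithmic forms
and the inclusion $\tau^*\sL^{-1}\subset\sM$ define a morphism of
complexes
$$
\tau^*\bigl(\Omega^\bullet_X(\log\Delta)\otimes\sL^{-1},\theta_X\bigr)
\longrightarrow(\sK^\bullet,\theta),
$$
which is an isomorphism on a dense open set. In degree $n$ the complex on
the left has the term $\sO_Y$, and its section $1$ maps to a non-zero
section $\sigma\in H^0(Y,\sK^n)$. The class of $\sigma$ in
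$\HH^n(\theta)$ comes from the hypercohomology of the complex on the
left. That complex is exact, so the class is zero. This contradicts
\ref{inj}.
\end{proof}

\begin{proof}[Proof of \ref{main}]
Choose a compactification $f:X\to B$ of $f_0$. By \ref{van}, the
effective divisor in \ref{section} cannot exist. So $f_0$ is birationally
isotrivial, and by \ref{biregular} it is isotrivial.
\end{proof}

\begin{remark}
The proof of \ref{section} uses no property of the fibres beyond the
assumption in \ref{kawamata}. So we have also reproved \cite{VZ}, Theorem
0.1 b): a smooth projective family over an elliptic curve or over $\C^*$
is birationally isotrivial if its geometric generic fibre has a minimal
model with semi-ample canonical divisor.

Theorem 0.2 of \cite{VZ} follows as well, and without \ref{kawamata}. It
says that a surjective morphism from a projective manifold $X$ with
$\kappa(X)\geq0$ to $\PP^1$ has at least three singular fibres.
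Otherwise, after a change of coordinate and after blowing up $X$, we
would be in the situation of \ref{van}. For $\nu$ large and divisible,
$\omega_X^\nu$ has a non-zero section and $\nu\Delta\geq f^*(0)$, which
contradicts \ref{van} for $b=0$.
\end{remark}

\end{document}
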